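\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\begin{document}

\begin{center}
{\Large THERMODYNAMIC LIMIT OF DENSITY MATRICES OF}\\[3pt]
{\Large ANYONS WITH MB, BOSE AND FERMI STATISTICS.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent A b s t r a c t

\smallskip\noindent
We find the large-volume asymptotics of the reduced density matrices (RDMs) of
the Chern-Simons gas in a disc of radius $L$, for every real coupling, for
Maxwell-Boltzmann (MB), Bose and Fermi statistics, and for small activities.
The RDMs converge after multiplication by $L^\eta$, where $\eta$ is given
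exactly by the charge compressibility and by the dipole moment transferred
between the two arguments. For a single species we also prove, at every
temperature and every activity of the gas, that the volume average of the
modulus of the one-particle RDM tends to zero off the diagonal.

\section{Introduction.}

Consider $n$ spinless particles of unit mass in the plane
$\mathbb R^2=\mathbb C$, with charges $e_j$ from a finite set
$E\subset\mathbb R\setminus\{0\}$. Their Chern-Simons (CS) Hamiltonian is
\begin{equation}\label{H}
\frac12\sum_{j=1}^n\bigl(-i\nabla_j-\nabla_jU(X)\bigr)^2,\qquad
U(X)=g\sum_{j<k}e_je_k\arg(x_j-x_k),
\end{equation}
where $X=(x_1,\dots,x_n)$. It acts on smooth functions with compact support
away from the collisions $x_j=x_k$. Let $H_n$ be its Friedrichs extension. This
is the standard model of ideal anyons [5,6].

Call the coupling \emph{integer} if $gee'\in\mathbb Z$ for all $e,e'\in E$. In
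that case $\ee^{iU}$ is single-valued and
\begin{equation}\label{gauge}
H_n=\ee^{iU}H_n^0\ee^{-iU},
\end{equation}
where $H^0_n$ is the free Hamiltonian. If some $ge_je_k$ is not an integer,
every branch of $\ee^{iU}$ has jumps. The right side of (\ref{gauge}) then does
not extend (\ref{H}), and the gas is truly interacting.

Skrypnik [1] studied the operator (\ref{gauge}) with MB statistics. He found
that a logarithmic divergence suppresses the off-diagonal RDMs, removed it by a
multiplicative renormalization, and conjectured that the RDMs also vanish for
bosons and fermions at small activities. He treated a weak-coupling limit of
the MB system in [2], and short-range and one-dimensional magnetic interactions
with quantum statistics in [3]. A related vanishing of the Coulomb-gauge Green
function is known in the physics of the half-filled Landau level [4]. For ideal
anyons, the ground-state energy is extensive [5], and its thermodynamic limit
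is independent of the boundary conditions and continuous in the coupling [6].
We know of no earlier proof that even their diagonal correlation functions
converge at positive temperature.

We prove that the grand-canonical $m$-particle RDMs of $H_n$ in the disc
$B_L=\{|x|<L\}$ satisfy
\begin{equation}\label{main}
\rho^{B_L}(X|Y)=L^{-\eta}\bigl[\rho(X|Y)+O(L^{-1})\bigr],\qquad
\eta=\frac\pi2\,g^2\chi\,\Bigl|\sum_{j=1}^me_j(x_j-y_j)\Bigr|^2 .
\end{equation}
Here $\chi>0$ is the variance of the total charge per unit area in the
interacting gas. Formula (\ref{main}) holds for all real $g$ and all three
statistics, below an activity threshold that depends only on $E$. For integer
coupling it holds for all activities of the MB species and all activities less
than 1 of the others (Theorem 1). This proves the conjecture of [1], gives the
exact rate, and extends it to the interacting gas. For one species we then
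remove the smallness of the activity (Theorem 2). There we obtain the vanishing
of the one-particle RDM in volume average, but not the exponent.

Formula (\ref{main}) also corrects [1], where the exponent contains
$\sum_je_j^2|x_j-y_j|^2$. Equation (2.4) of that paper omits the products of
first-order terms with different $j$. The two expressions agree for $m=1$. For
$m\ge2$ the RDMs survive on the set $\sum e_jx_j=\sum e_jy_j$, which is larger
than the diagonal. In the solvable MB case this correction is elementary, and
we claim no priority for it (compare [2]).

We start from Ginibre's gas of Brownian loops [7], in which anyons interact
through winding numbers (see [8]). A loop interacts with everything it
encloses, which obstructs the usual Mayer estimates for long loops. Our main
observation is that it only multiplies the activities of the enclosed particles
by phases, and this cannot increase the modulus of their partition function.
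The contour method of Pirogov and Sinai [9] therefore applies. Theorem 2 uses
the relative entropy form of the Mermin-Wagner argument [10]. It also uses the
action of diffeomorphisms on anyonic wave functions [11], with the same gauge
correction as in [6].

The precise statements are given in the next section, each after its proof.

\section{Main result.}

By rescaling lengths and $g$ we may assume that the inverse temperature is
$\beta=1$ and that $\max|e|=1$. The species of charge $e$ has activity $z_e>0$
and statistics $\sigma_e=0$ (MB), $1$ (Bose) or $-1$ (Fermi). Put $z=\max z_e$
and $Z_{(e)_m}=z_{e_1}\cdots z_{e_m}$. The points of a configuration $X$ are
always distinct. The letter $C$ denotes constants independent of the volume.

Let $\Lambda$ be a bounded open set, with Dirichlet boundary conditions. Let
$W^k_{x,y}$ be the unnormalized Brownian bridge measure of duration $k$. The
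kernel of $\ee^{-H_n}$ is continuous and equals
\begin{equation}\label{FK}
P_\Lambda(X|Y)=\int\prod_jW^1_{x_j,y_j}(d\omega_j)\,
1(\omega_j\subset\Lambda)\;\ee^{-i\Delta U},
\end{equation}
where $\Delta U$ is the increment of $U$ along the paths. Indeed, on relatively
compact open subsets of $\Lambda^n\setminus\{\text{collisions}\}$ the vector
potential is smooth, and this is the Feynman-Kac-It\^o formula [12]. Along an
exhaustion the semigroups converge, by monotone convergence of forms [13]. The
path integrals converge locally uniformly, by Dini's theorem for the free
Dirichlet kernels. Finally, planar bridges almost surely do not collide.

Put $J_\Lambda(X|Y)=\sum_\pi\sigma(\pi)P_\Lambda(X|\pi Y)$. The sum is over
charge-preserving permutations, and a cycle of length $k$ and charge $e$
contributes the factor $\sigma_e^{k-1}$ to $\sigma(\pi)$, with $0^0=1$. For a
bounded complex function $f$ define
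\begin{align*}
\Xi(\Lambda;f)&=\sum_{n\ge0}\sum_{e'_1,\dots,e'_n}\frac{Z_{(e')_n}}{n!}
\int J_\Lambda(X'|X')\,\ee^{i\sum_ke'_kf(x'_k)}dX',\qquad
\Xi(\Lambda)=\Xi(\Lambda;0),\\
\rho^\Lambda(X|Y)&=\frac{Z_{(e)_m}}{\Xi(\Lambda)}\sum_{n\ge0}
\sum_{e'_1,\dots,e'_n}\frac{Z_{(e')_n}}{n!}\int J_\Lambda(X,X'|Y,X')\,dX'.
\end{align*}
We call $f$ a twist. Since $J_\Lambda$ is the continuous kernel of a positive
operator,
\begin{equation}\label{pos}
|\Xi(\Lambda;f)|\le\Xi(\Lambda;i\im f),\qquad
2|J_\Lambda(X|Y)|\le J_\Lambda(X|X)+J_\Lambda(Y|Y).
\end{equation}

\step{Loops.}
Introduce the following measures on loops and on open paths, each carrying a
charge $e$ and a duration $k$:
\[
\mu=\sum_e\sum_{k\ge1}\frac{\sigma_e^{k-1}z_e^k}{k}\int W^k_{x,x}\,dx,\qquad
\nu^e_{x,y}=\sum_{k\ge1}\sigma_e^{k-1}z_e^k\,W^k_{x,y}.
\]
A path of duration $k$ consists of $k$ legs of unit duration, and $\Delta U$ is
computed for the family of all legs. For a loop put
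$f(\omega)=e\sum_{b=0}^{k-1}f(\omega(b))$. For a configuration
$\uo=(\omega_1,\dots,\omega_n)$ put $f(\uo)=\sum f(\omega_l)$ and
$\mu(d\uo)=\frac1{n!}\prod\mu(d\omega_l)$; integrals over $\uo$ include the sum
over $n$. Decomposing permutations into cycles as in [7] gives
\begin{equation}\label{loops}
\Xi(\Lambda;f)=\int_{\uo\subset\Lambda}\mu(d\uo)\,\ee^{-i\Delta U+if(\uo)} .
\end{equation}
The product $\Xi(\Lambda)\rho^\Lambda(X|Y)$ is the same integral with $f=0$ and
with $m$ additional open paths $\xi_j\subset\Lambda$, integrated with
$\sum_\pi\sigma(\pi)\prod_j\nu^{e_j}_{x_j,y_{\pi(j)}}(d\xi_j)$. These integrals
converge absolutely if $z_e\ee^{\sup|\im f|}<1$ whenever $\sigma_e\neq0$.

Let $\theta_\xi(x)$ be the increment of $\arg(\xi(t)-x)$ along a path $\xi$.
For a loop it is locally constant off the trace, and zero on the unbounded
component of the complement. Let a path $\xi$ (charge $e'$, duration $k'$) and a
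loop $\omega$ (charge $e$, duration $k$) have disjoint traces. Their mutual
contribution to $\Delta U$ is
\begin{equation}\label{wind}
gee'\Bigl[\,\sum_{b=0}^{k-1}\theta_\xi(\omega(b))+k'\theta_\omega(\xi(0))\Bigr].
\end{equation}
To see this, note that $\xi(s)-\omega(t)\ne0$ on each square
$[a,a+1]\times[b,b+1]$. The increment of its argument along the diagonal
therefore equals the increment along the side $t=b$ followed by the side
$s=a+1$. Summing over $a$ and $b$ gives (\ref{wind}).

\step{Contours.}
A \emph{cell} $c$ is a closed unit square with centre $x_c\in\mathbb Z^2$. For
a union $S$ of cells let $|S|$ be their number, and put
\[
\|h\|_S^2=\sum_{c\subset S}\sup_c|h|^2 .
\]
A \emph{contour} $\gamma$ is a finite connected union of cells. Its
\emph{holes} are the bounded components of its complement, and $\hat\gamma$ is
$\gamma$ together with its holes. Clearly $|\hat\gamma|\le|\gamma|^2$. Let
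$O_\gamma$ be the open set obtained from $\Lambda\cap\hat\gamma$ by removing
all cells that intersect $\gamma$. If $\gamma$ and $\gamma'$ are disjoint, then
either one lies in a hole of the other, or
$\hat\gamma\cap\hat\gamma'=\emptyset$.

The support of a configuration is the union of the cells that its paths meet.
The components of the support are its contours. Those lying in no hole of
another one are \emph{external}. By (\ref{wind}), loops lying in the sets
$\hat\gamma$ of different external contours do not interact. A loop in a hole
of $\gamma$ does not wind around $\gamma$. Hence, again by (\ref{wind}), the
configurations whose only external contour is $\gamma$ have total weight
\begin{equation}\label{w}
w(\gamma;f)=\int\limits_{\uo\subset\Lambda,\ \supp\uo=\gamma}\mu(d\uo)\,
\ee^{-i\Delta U+if(\uo)}\;\Xi(O_\gamma;f+u_{\uo}),\qquad
u_{\uo}=-g\sum_{\xi\in\uo}e(\xi)\theta_\xi .
\end{equation}
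The essential point is that $u_{\uo}$ is real.

Put $K(\gamma;f)=w(\gamma;f)/\Xi(O_\gamma;f)$. It depends only on
$\Lambda\cap\hat\gamma$ and on the values of $f$ in $\hat\gamma$, so it is also
defined for $\Lambda=\mathbb C$. Call a family $\mathcal A$ of contours
\emph{hereditary} if it contains every contour lying in a hole of one of its
members. For such a family, sum over the external contours, substitute
$w=K\,\Xi(O_\gamma;f)$, and repeat inside each $O_\gamma$. Provided that no
denominator vanishes, the configurations with all contours in $\mathcal A$ are
seen to have total weight
\begin{equation}\label{poly}
\sum_{\{\gamma_l\}\subset\mathcal A\ \rm disjoint}\ \prod_lK(\gamma_l;f).
\end{equation}

We use the Koteck\'y-Preiss theorem [14] in the following form. A
\emph{cluster} $\kappa$ is a finite multiset of contours with connected union.
Put $\|\kappa\|=\sum_{\gamma\in\kappa}|\gamma|$ and
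$\hat\kappa=\bigcup_{\gamma\in\kappa}\hat\gamma$. There are combinatorial
coefficients $\varphi(\kappa)$, equal to 1 for a single contour, and an absolute
constant $\tau_0$ with two properties. First, if
$|K(\gamma;f)|\le\ee^{-\tau_0|\gamma|}$ on $\mathcal A$, then (\ref{poly})
equals $\exp\sum_{\kappa\subset\mathcal A}\Phi(\kappa;f)$, where
$\Phi(\kappa;f)=\varphi(\kappa)\prod_{\gamma\in\kappa}K(\gamma;f)$. Second, for
every cell $c$,
\begin{equation}\label{KP}
\sum_{\kappa:\ c\subset\hat\kappa}b(\kappa)\,\ee^{\|\kappa\|}\le1,\qquad
b(\kappa)=|\varphi(\kappa)|\,\ee^{-\tau_0\|\kappa\|}.
\end{equation}
The usual statement has $c$ in a contour of $\kappa$. By translation
invariance, passing to $\hat\kappa$ costs at most a factor
$|\hat\kappa|\le\|\kappa\|^2$, which is absorbed by increasing $\tau_0$. Note
also that $\operatorname{diam}\hat\kappa\le2\|\kappa\|$.

Fix $\tau=\tau_0+10$, and let $n(\omega)$ be the number of cells that $\omega$
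meets. There is $A\ge1$ such that
\begin{equation}\label{BM}
\int W^k_{x,y}(d\omega)\,\ee^{(\tau+1)n(\omega)}\le A^k\qquad
\text{for all }x,y\text{ and }k\ge1 .
\end{equation}
Indeed, let $t_1<t_2<\dots$ be the successive times at which a free Brownian
motion has moved by $1/2$. Between two of them it meets at most nine cells.
Moreover $\mathbb P(t_j\le k)\le\ee^{sk}(\mathbb E\,\ee^{-st_1})^j$, and
$\mathbb E\,\ee^{-st_1}\to0$ as $s\to\infty$. So up to time $k$ we have
$\mathbb E\,\ee^{2(\tau+1)n}\le A^k$. Under $W^k_{x,y}$ each half of the path,
read from its endpoint, has density at most $(\pi k)^{-1}$ with respect to free
Brownian motion. The Schwarz inequality now gives (\ref{BM}).

Choose $z_1>0$ with $|E|\sum_{k\geq1}(3Az_1)^k\le1$, and assume
$\varepsilon=z/z_1\le1$. Let $N(\uo)$ be the total duration of $\uo$. If
$\supp\uo=\gamma$, then all loops start in $\gamma$ and
$\sum n(\omega_l)\ge|\gamma|$. Therefore
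\begin{equation}\label{peierls}
\int\limits_{\supp\uo=\gamma,\ N(\uo)\ge j}|\mu|(d\uo)\,\ee^{N(\uo)}
\le\varepsilon^j\ee^{-(\tau+1)|\gamma|}\sum_{n\geq0}\frac{|\gamma|^n}{n!}
=\varepsilon^j\ee^{-\tau|\gamma|}.
\end{equation}

\step{Convergence of the twisted expansion.}
Call $f$ \emph{admissible} if it is real and $\sum_c\sup_c|f|^4\le1$. Then
$\|f\|^2_{\hat\gamma}\le|\hat\gamma|^{1/2}\le|\gamma|$. We claim that, for
admissible $f$ and complex $h$ with $\|h\|_{\hat\gamma}\le1$,
\begin{gather}
\Xi(O_\gamma)\le\ee^{|\gamma|}|\Xi(O_\gamma;f)|,\qquad
\Xi(O_\gamma;i\im h)\le\ee^{5|\gamma|}|\Xi(O_\gamma;f+h)|,\label{ind1}\\
|K(\gamma;f+h)|\le\varepsilon\,\ee^{-(\tau-5)|\gamma|}.\label{ind2}
\end{gather}
In particular the denominators do not vanish. Inequality (\ref{ind2}) follows
from (\ref{ind1}) by (\ref{pos}), (\ref{w}) and (\ref{peierls}). We prove
(\ref{ind1}) by induction on $|\hat\gamma|$. It is trivial if $O_\gamma$ is
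empty.

Assume the claim for all contours in the holes of $\gamma$. Then
$\ln\Xi(O_\gamma;f+h)=\sum\Phi(\kappa;f+h)$, summed over the clusters of these
contours. For any bounded $h$, the function $s\mapsto\Phi(\kappa;f+sh)$ is
holomorphic and bounded by $\varepsilon b(\kappa)$ in the disc
$|s|\,\|h\|_{\hat\kappa}\le1$. Cauchy's estimate gives
\begin{equation}\label{cauchy}
\bigl|\partial_s^p\Phi(\kappa;f+sh)|_{s=0}\bigr|\le
p!\,b(\kappa)\|h\|^p_{\hat\kappa}.
\end{equation}
For $\|h\|_{\hat\gamma}\le1$, the Schwarz lemma and (\ref{KP}) give
\begin{equation}\label{lip}
\Bigl|\ln\frac{\Xi(O_\gamma;f+h)}{\Xi(O_\gamma;f)}\Bigr|
\le2\sum_\kappa b(\kappa)\|h\|_{\hat\kappa}
\le2\sum_{c\subset\hat\gamma}\sup_c|h|\le2|\hat\gamma|^{1/2}\le2|\gamma| .
\end{equation}
The function $t\mapsto\ln|\Xi(O_\gamma;tf)|$ on $[-1,1]$ is even, because
changing the sign of $t$ conjugates $\Xi$. Each $tf$ is admissible, so by
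(\ref{cauchy}) and (\ref{KP}) the second derivative is bounded by
$2\|f\|^2_{\hat\gamma}\le2|\gamma|$. This proves the first inequality in
(\ref{ind1}). The second follows from it and from (\ref{lip}), applied to the
pairs $(f,h)$ and $(0,i\im h)$. The induction is complete. Thus (\ref{cauchy})
holds for all clusters and all $\Lambda$.

\step{The compressibility.}
Write $\Phi_L$ for $\Lambda=B_L$ and $\Phi_\infty$ for $\Lambda=\mathbb C$. Then
\begin{equation}\label{loc}
\Phi_L(\kappa;\cdot)=\Phi_\infty(\kappa;\cdot)\ \text{ if }
\hat\kappa\subset B_L,\qquad
\Phi_L(\kappa;\cdot)=0\ \text{ if }\hat\kappa\cap B_L=\emptyset .
\end{equation}
The variance of the total charge $Q$ is $-\partial_t^2\ln\Xi(B_L;t)|_{t=0}$,
with a constant twist $t$. Share the term of each cluster equally among the
cells of $\hat\kappa$. By (\ref{KP}), (\ref{cauchy}) and (\ref{loc}),
\begin{equation}\label{chi}
\operatorname{Var}Q=\chi\pi L^2+O(L),\qquad
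\chi=-\sum_{\kappa:\ c\subset\hat\kappa}|\hat\kappa|^{-1}
\partial_t^2\Phi_\infty(\kappa;t)|_{t=0}.
\end{equation}

To see that $\chi>0$, let $t$ be complex with $|t|^2|\hat\gamma|\le1$, and let
$u$ be real. We have $\ln\Xi(O_\gamma;i\im t)\le\varepsilon|\hat\gamma|$. Using
$J(X|X)\geq0$, the inequality $x-1\le x\ln x$, and (\ref{ind1}), we get
\[
|\Xi(O_\gamma;t+u)-\Xi(O_\gamma;t)|\le2[\Xi(O_\gamma;i\im t)-1]
\le2\varepsilon|\gamma|^2\ee^{5|\gamma|}|\Xi(O_\gamma;t)| .
\]
Separate the term $N(\uo)=1$ in (\ref{w}), for which $\Delta U=0$. By
(\ref{peierls}), for $\Lambda=\mathbb C$,
\[
\Bigl|K(\gamma;t)-p(\gamma)\sum_ez_e\ee^{iet}\Bigr|
\le\varepsilon^2\ee^{-\tau_0|\gamma|},\qquad
p(\gamma)=\int W^1_{x,x}(\supp\omega=\gamma)\,dx .
\]
By translation invariance, $\sum_{\hat\gamma\supset c}p(\gamma)/|\hat\gamma|$
is the mass of the loops of unit duration starting in $c$, namely $1/2\pi$.
Clusters of two or more contours satisfy
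$|\Phi(\kappa;t)|\le\varepsilon^2b(\kappa)$ for $|t|^2|\hat\kappa|\le1$. Hence
Cauchy's estimate gives
\begin{equation}\label{chi0}
\Bigl|\chi-\frac1{2\pi}\sum_ez_ee^2\Bigr|\le4\varepsilon^2 .
\end{equation}
So $\chi>0$ for $z\le z_0$, where $z_0\le z_1$ depends only on $E$.

\step{The open paths.}
Let $(X,Y)$ range over a compact set, and put $D=\sum_je_j(x_j-y_j)$. The
estimates in this step and the next are uniform on that set and in $z\le z_0$.
Take $R\ge2\max_j(|x_j|,|y_j|)$. Put $f(x)=0$ for $|x|\le R$, and for $|x|>R$
put
\begin{equation}\label{f}
f(x)=g\sum_je_j\im\Bigl[\ln\Bigl(1-\frac{x_j}x\Bigr)
-\ln\Bigl(1-\frac{y_j}x\Bigr)\Bigr]=-g\im\frac Dx+O(|x|^{-2}).
\end{equation}
There $|f|\le C|x|^{-1}$ and $|\nabla f|\le C|x|^{-2}$, with $C$ independent of
$R$. Fix $R$ so large that $f$ is admissible.

On the unbounded component of the complement of
$\bar B_R\cup\xi_1\cup\dots\cup\xi_m$ we have
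\begin{equation}\label{far}
-g\sum_je_j\theta_{\xi_j}=f .
\end{equation}
Indeed, $\theta_{\xi_j}(x)$ and $\im[\ln(1-y_{\pi(j)}/x)-\ln(1-x_j/x)]$ are
continuous there, agree modulo $2\pi$ and vanish at infinity, and $\pi$
preserves charges.

For a configuration with open paths, add to the support the union $S_R$ of the
cells meeting $\bar B_R$. Let $\gamma_0$ be the external contour with
$S_R\subset\hat\gamma_0$. All open paths lie in $\hat\gamma_0$. Let
$T(\gamma_0)$ be the total weight of the configurations whose only external
contour is $\gamma_0$. By (\ref{wind}) and (\ref{far}), the paths in
$\hat\gamma_0$ act on the remaining loops exactly as the twist $f$. The contours
of those loops range over the hereditary family
$\{\gamma:\hat\gamma\cap\hat\gamma_0=\emptyset\}$. The clusters with
$\hat\kappa\cap\gamma_0=\emptyset$ are precisely the clusters of this family
and the clusters in the holes of $\gamma_0$. Consequently
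\begin{equation}\label{rep}
\rho^\Lambda(X|Y)=\frac{\Xi(\Lambda;f)}{\Xi(\Lambda)}\sum_{\gamma_0}
\frac{T(\gamma_0)}{\Xi(O_{\gamma_0};f)}
\exp\Bigl\{-\sum_{\kappa:\ \hat\kappa\cap\gamma_0\ne\emptyset}
\Phi(\kappa;f)\Bigr\}.
\end{equation}
By (\ref{KP}) the modulus of the exponent is at most $9|\gamma_0|$. By
(\ref{ind1}), each term of the sum is then bounded by
$\ee^{10|\gamma_0|}|T(\gamma_0)|/\Xi(O_{\gamma_0})$. There are two cases.

(i) $S_R\subset\gamma_0$. The open paths lie in $\gamma_0$. Together with the
loops of $\gamma_0$, they act on the loops in $O_{\gamma_0}$ as a real twist.
These paths and loops meet at least $|\gamma_0|-|S_R|$ cells. So (\ref{pos}),
(\ref{BM}) and the proof of (\ref{peierls}) give
\begin{equation}\label{T}
|T(\gamma_0)|\le C_1Z_{(e)_m}\ee^{-\tau|\gamma_0|}\,\Xi(O_{\gamma_0}),\qquad
C_1=m!\,(2A)^m\ee^{(\tau+1)|S_R|}.
\end{equation}

(ii) $S_R$ lies in a hole of $\gamma_0$. Fix the loops $\uo$ of $\gamma_0$ and
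put $O=O_{\gamma_0}$. By (\ref{wind}) and (\ref{far}), the integral over the
paths in $O$ is the series defining $\Xi(O)\rho^O(X|Y)$, with the factor
\[
\exp\Bigl\{if(\uo)+i\sum_je_ju_{\uo}(x_j)+i\sum_ke'_ku_{\uo}(x'_k)\Bigr\}
\]
inserted. This factor has modulus one. By (\ref{pos}) and (\ref{peierls}),
\[
|T(\gamma_0)|\le\tfrac12\bigl[\rho^O(X|X)+\rho^O(Y|Y)\bigr]
\ee^{-\tau|\gamma_0|}\,\Xi(O).
\]

We now show that $\rho^\Lambda(X|X)\le C_1Z_{(e)_m}$ for every bounded open
$\Lambda$, by induction on the number of cells meeting $\Lambda$. In case (ii),
if $T(\gamma_0)\ne0$, the cells of $\gamma_0$ meet $\Lambda$ but not $O$. The
induction hypothesis thus applies to $O$, and (\ref{T}) holds in both cases
when $Y=X$. Then $f=0$, and (\ref{rep}) closes the induction because
$\sum_{\gamma_0}\ee^{-\tau_0|\gamma_0|}\le1$. The same bound holds at $(Y,Y)$.
Hence (\ref{T}) holds in both cases for all $(X,Y)$.

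The terms in (\ref{rep}) are therefore bounded by
$C_1Z_{(e)_m}\ee^{-\tau_0|\gamma_0|}$. Let $\Lambda=B_L$. If
$|\gamma_0|\le L/4$, then $\hat\gamma_0\subset B_{L/2}$. In that case
$T(\gamma_0)$ and $\Xi(O_{\gamma_0};f)$ have their infinite-volume values, and
the exponent differs from its limit by $O(|\gamma_0|\ee^{-L/4})$. By
(\ref{KP}), the sum over $\gamma_0$ converges as $L\to\infty$, with error
$O(Z_{(e)_m}\ee^{-L/4})$.

\step{The divergent factor.}
It remains to compute $\Xi(B_L;f)/\Xi(B_L)$. The particle densities in $B_L$
are radial, and $f$ has zero mean on each circle $|x|={\rm const}$. Hence
$\partial_t\ln\Xi(B_L;tf)|_{t=0}=0$, and
\begin{gather*}
\ln\frac{\Xi(B_L;f)}{\Xi(B_L)}=\sum_cs_L(c),\qquad
s_L(c)=\sum_{\kappa:\ c\subset\hat\kappa}\frac{r_L(\kappa)}{|\hat\kappa|},\\
r_L(\kappa)=\Phi_L(\kappa;f)-\Phi_L(\kappa;0)-\partial_t\Phi_L(\kappa;tf)|_{t=0}.
\end{gather*}
By (\ref{cauchy}), $|r_L(\kappa)|\le b(\kappa)\|f\|^2_{\hat\kappa}$. Also
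$r_L(\kappa)$ differs from the quadratic form
$\frac12\partial_t^2\Phi_L(\kappa;tf)|_{t=0}$ by at most
$b(\kappa)\|f\|_{\hat\kappa}^3$.

Put $d_c=1+|x_c|$. If $c\subset\hat\kappa$, then on $\hat\kappa$
\begin{equation}\label{osc}
|f|\le C\|\kappa\|\,d_c^{-1},\qquad|f-f(x_c)|\le C\|\kappa\|^2d_c^{-2}.
\end{equation}
For $|x_c|>2R+4\|\kappa\|$ this follows from the bounds on $f$ and $\nabla f$.
Otherwise it holds because $f$ is bounded. In the quadratic form, which is
bounded by (\ref{cauchy}), replace $f$ by the constant $f(x_c)$. Powers of
$\|\kappa\|$ are absorbed by (\ref{KP}), so (\ref{chi}) gives
\[
s_\infty(c)=-\tfrac12\chi f(x_c)^2+O(d_c^{-3}).
\]
By (\ref{loc}), only clusters with $2\|\kappa\|\ge\bigl||x_c|-L\bigr|$
contribute to $s_L(c)-1(|x_c|<L)s_\infty(c)$. This difference is thus at most
$Cd_c^{-2}\ee^{-||x_c|-L|/4}$, and its sum over $c$ is $O(L^{-1})$. Finally,
(\ref{f}) and comparison with an integral give
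\[
\sum_{|x_c|<L}f(x_c)^2=\pi g^2|D|^2\ln L+{\rm const}+O(L^{-1}).
\]
As a result, with a bounded function $G$,
\begin{equation}\label{div}
\ln\frac{\Xi(B_L;f)}{\Xi(B_L)}=-\frac\pi2g^2\chi|D|^2\ln L+G(X|Y)+O(L^{-1}).
\end{equation}

Together with (\ref{rep}) this proves (\ref{main}), with an error
$O(Z_{(e)_m}/L)$ that is uniform in $z\le z_0$. The kernel $\rho$ is continuous
as a locally uniform limit. For fixed $L$ and $z\to0$ we have $\eta\to0$ and
$\rho^{B_L}/Z_{(e)_m}\to J_{B_L}$. By uniformity the two limits can be
interchanged, so $\rho/Z_{(e)_m}\to J_{\mathbb C}$ as $z\to0$.

\step{Integer coupling.}
Here no contours are needed, and we assume only that $z_e<1$ when
$\sigma_e\ne0$. Exchanging two particles of charge $e$ multiplies $\ee^{iU}$ by
$(-1)^{ge^2}$. Let a prime denote the replacement of $\sigma_e$ by
$\sigma_e'=(-1)^{ge^2}\sigma_e$. The function
$\tilde f(x)=g\sum_je_j\Arg\frac{x-x_j}{x-y_j}$ is bounded and equals $f$ for
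$|x|>R$. With all paths confined to $B_L$, (\ref{gauge}) gives
\begin{multline*}
\rho^{B_L}(X|Y)=\ee^{iU(X)-iU(Y)}
\exp\Bigl\{\int\mu'(d\omega)\bigl[\ee^{i\tilde f(\omega)}-1-if(\omega)\bigr]\Bigr\}\\
\times\sum_\pi\sigma'(\pi)\prod_j\int\nu'^{\,e_j}_{x_j,y_{\pi(j)}}(d\xi)\,
\ee^{ie_j\sum_{a=1}^{k-1}\tilde f(\xi(a))}.
\end{multline*}
The inserted term $if(\omega)$ integrates to zero by rotation invariance.

Put $\ell=k+\operatorname{diam}\omega$. By Brownian scaling, $\ell$ has finite
moments of all orders under $|\nu'|$, and under $|\mu'|$ restricted to
$\omega(0)\in c$. So the second line converges faster than any power of $L$.
For $\omega(0)\in c$, the bounds (\ref{osc}) hold for $f$ and $\tilde f$ on the
trace of $\omega$, with $\ell$ in place of $\|\kappa\|$. The square bracket is
therefore $-\frac12e^2k^2f(x_c)^2+O(\ell^6d_c^{-3})$. For $|x_c|<L+1$, the
confinement changes the contribution of $c$ by
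$O\bigl(d_c^{-2}(1+||x_c|-L|)^{-2}\bigr)$. Summing over $c$, we find that the
exponent has the form (\ref{div}) with
\begin{equation}\label{chiint}
\chi=\int_{\omega(0)\in c}e^2k^2\,\mu'(d\omega)
=\frac1{2\pi}\sum_e\frac{e^2z_e}{1-\sigma_e'z_e}.
\end{equation}
This is again the variance per unit area, since
$\operatorname{Var}Q=\int_{\omega\subset B_L}e^2k^2\mu'(d\omega)$. We have
proved the following.

\bigskip\noindent
THEOREM 1. {\it There is $z_0>0$, depending only on $E$, with the following
property. Let $g$ be real, let each species have any of the three statistics,
and assume that either

{\rm(a)} all $z_e\le z_0$, or

{\rm(b)} the coupling is integer, and $z_e<1$ for every Bose or Fermi species.

\noindent
Then $\chi=\lim_{L\to\infty}(\pi L^2)^{-1}\operatorname{Var}Q$ exists and is
positive. For every $m$ and all charges $e_1,\dots,e_m$ there is a continuous
kernel $\rho$ such that, locally uniformly in $(X,Y)$,
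\[
L^{\frac\pi2g^2\chi|\sum_je_j(x_j-y_j)|^2}\,\rho^{B_L}(X|Y)=\rho(X|Y)+O(L^{-1}).
\]
In case {\rm(a)}, $\chi$ satisfies {\rm(\ref{chi0})}, and
$\rho/Z_{(e)_m}\to J_{\mathbb C}$ as $z\to0$. In case {\rm(b)}, $\chi$ is given
by {\rm(\ref{chiint})}.}

\bigskip
The exponent cannot be improved: wherever $J_{\mathbb C}(X|Y)\ne0$, we have
$\rho(X|Y)\neq0$ for small $z$. For $m=1$ the kernel $J_{\mathbb C}$ is the
free heat kernel, which has no zeros. In case (b) with MB statistics, $\rho$ has
no zeros at all. The locally uniform convergence gives the next statement at
once.

\bigskip\noindent
COROLLARY. {\it Under the assumptions of Theorem 1, let $g\ne0$. Then
$\rho^{B_L}(X|Y)$ tends to $\rho(X|Y)$ if $\sum e_jx_j=\sum e_jy_j$, and to zero
otherwise. For one particle of charge $e$,
\[
\lim_{L\to\infty}\rho^{B_L}\Bigl(x+\frac v{\sqrt{\ln L}}\,\Big|\,x\Bigr)
=\rho(x|x)\exp\Bigl\{-\frac\pi2g^2e^2\chi|v|^2\Bigr\}.
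\]}

In this sense the canonical momentum near a fixed point is asymptotically
Gaussian, with variance $\pi g^2e^2\chi\ln L$ per component.

\step{Arbitrary activity.}
From now on there is one species, with $e=1$, statistics $\sigma$ and $g\ne0$.
If $g\in\mathbb Z$ and $(-1)^g\sigma=1$, the gas is unitarily equivalent to the
free Bose gas, and we impose the usual condition $z<1$. Otherwise $z>0$ is
arbitrary. Let $\Gamma$ be the Gibbs state in $B_L$, with expectation
$\langle\cdot\rangle$. Let $H$ be the Hamiltonian, $N$ the particle number, and
$N_c$ the number of particles in $c$. Sums over $c$ run over the cells meeting
$B_L$. We first show that
\begin{equation}\label{apriori}
\langle H\rangle+\sum_c\langle N_c\ln(2+N_c)\rangle\le CL^2 .
\end{equation}
By Jensen's inequality and $\Xi\ge1$, we have
$\langle H\rangle\le2\ln\Xi_{1/2}$, where $\Xi_{1/2}$ is the partition function
at $\beta=1/2$ and the same $z$.

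For MB statistics, (\ref{FK}) bounds the kernel by $(2\pi\beta)^{-n}$. So
$\Xi_{1/2}$ and $\langle\prod_c\sqrt{N_c!}\,\rangle$ are at most $\ee^{CL^2}$,
and Jensen's inequality gives (\ref{apriori}). For free bosons with $z<1$,
$\ln\Xi_{1/2}\le CL^2$, and Wick's theorem gives $\langle N_c^2\rangle\le C$.

In the remaining cases a gauge transformation, and possibly complex
conjugation, reduces the gas to Bose statistics with $0<g\le1$. By [5, Theorem
2.1 and Lemma 4.2], the Neumann ground-state energy $E_n$ of $n$ such anyons in
a unit square is at least $c_1n^2-C$ with $c_1>0$, and $H\ge\sum_cE_{N_c}$. Thus
$\sum_cN_c^2\le C(H+L^2)$. This implies
$z^N\ee^{-H/2}\le\ee^{CL^2}2^{-N}\ee^{-H/4}$. The trace of the right side is at
most $\ee^{CL^2}$, by (\ref{loops}) at $\beta=1/4$. So (\ref{apriori}) holds in
all cases.

Fix $v\ne0$ and put $r=1+|v|$. Let $\tilde N_c$ be the number of particles
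within distance $r$ of $x_c$. Let $X^j$ be $X$ with $x_j$ replaced by $x_j+v$.
Choose $\alpha$, supported in $c$ and with $|\alpha|\le1$, so that
\[
(A_c\psi)(X)=\sum_j\alpha(x_j)\psi(X^j)\qquad\text{satisfies}\qquad
\langle A_c\rangle=\int_c|\rho^{B_L}(x+v|x)|\,dx .
\]
Let $F\ge0$ be a symmetric function that does not change when a particle in $c$
is shifted by $v$. If $A'$ is obtained from $A_c$ by multiplying its terms by
functions bounded in modulus by $F$, the Schwarz inequality gives
\begin{equation}\label{F}
|(\psi,A'\psi)|\le(\psi,F\tilde N_c\psi).
\end{equation}
For $M\ge2$ put $A_c^M=1(\tilde N_c\le M)A_c$. By (\ref{F}) and
(\ref{apriori}),
\begin{equation}\label{trunc}
\|A^M_c\|\le2M,\qquad\sum_c|\langle A_c-A_c^M\rangle|\le CL^2/\ln M .
\end{equation}
The cells with $|x_c|\ge L-3\sqrt L$ contribute at most $CML^{3/2}$ to
$\sum_c|\langle A^M_c\rangle|$. Below we consider only the other cells, and $L$
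is large.

Let $0\le\zeta\le1$ be smooth, supported in $2r\le|x|\le2\sqrt L$, equal to 1
for $4r\le|x|\le\sqrt L$, and with $k$-th derivatives $O(|x|^{-k})$ uniformly in
$L$. Put
\[
q(x)=i\,\frac{\bar v}{|v|}\,\zeta(x)\,\frac{x}{\bar x},\qquad
\phi_t(x)=x+tq(x-x_c),\qquad
\Theta_t(X)=g\sum_{j<k}\Arg\frac{\phi_t(x_j)-\phi_t(x_k)}{x_j-x_k}.
\]
The Lipschitz constant of $q$ is bounded uniformly in $L$. So for small $|t|$
the map $\phi_t$ is a diffeomorphism of $B_L$, and $\Theta_t$ is symmetric and
smooth away from collisions. Define the unitary operator
\[
(V_t\psi)(X)=\ee^{-i\Theta_t(X)}\prod_j\bigl(\det\phi_t'(x_j)\bigr)^{1/2}\;
\psi(\phi_t(x_1),\dots,\phi_t(x_n)).
\]
Write $\psi=\ee^{iU}\Psi$ locally. On $\Psi$ the operator $V_t$ acts without the
phase, and the energy density is $\frac12|\nabla\Psi|^2$. Changing variables, we
get
\[
(V_t\psi,HV_t\psi)=\frac12\sum_j\int
|\mathcal M_t(y_j)\nabla_j\Psi+m_t(y_j)\Psi|^2dY,
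\]
where $\mathcal M_t=(\phi_t')^T\circ\phi_t^{-1}$ and
$m_t=\frac12(\nabla\ln\det\phi_t')\circ\phi_t^{-1}$. These coefficients are
bounded. They do not depend on $t$ outside the annulus
$2r\le|y-x_c|\le2\sqrt L$. Inside it, their first and second $t$-derivatives are
$O(|y-x_c|^{-1})$ and $O(|y-x_c|^{-2})$ respectively. For fixed $y$, the sum of
$|y-x_c|^{-2}$ over the relevant cells is $O(\ln L)$. Put
$\delta_c(t)=\langle V_t^*HV_t\rangle-\langle H\rangle$ and $\lambda=\ln L$.
Taylor's formula and (\ref{apriori}) give
\[
\sum_c[\delta_c(t)+\delta_c(-t)]\le Ct^2\lambda\langle H+N\rangle
\le Ct^2\lambda L^2 .
\]
Since $V_t$ conserves $N$, the number $\delta_c(t)$ is the relative entropy of
$V_t\Gamma V_t^*$ with respect to $\Gamma$. Pinsker's inequality states that
$\|V_t\Gamma V_t^*-\Gamma\|_1^2\le2\delta_c(t)$. Hence
\begin{equation}\label{ent}
\sum_c|\langle A_c^M\rangle-\langle V_tA_c^MV_t^*\rangle|
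\le CM|t|\lambda^{1/2}L^2 .
\end{equation}

The map $\phi_t$ is the identity in the disc where $A_c$ acts. So conjugation by
$V_t$ only multiplies the $j$-th term of $A_c^M$ by
$\exp\{i\Theta_t(X^j)-i\Theta_t(X)\}$. Taking $x_c=0$ to shorten the notation,
we have for $x_j\in c$
\begin{align*}
\Theta_t(X^j)-\Theta_t(X)&=g\sum_{k:\,|x_k|\ge2r}\im\int_0^1
\frac{tv\,q(x_k)\,ds}{(x_k-x_j-sv)(x_k-x_j-sv+tq(x_k))}\\
&=gt|v|S_c+O(|t|S_c'),
\end{align*}
where $S_c=\sum_k\zeta(x_k)|x_k|^{-2}$ and $S'_c=\sum_k\zeta(x_k)|x_k|^{-3}$.
Both sums are unchanged by the shift, and $\sum_cS_c'\le CN$. Now average over
$0\le t\le t_0=\lambda^{-2/3}$. By (\ref{F}) and (\ref{ent}),
\begin{equation}\label{avg}
\sum_c|\langle A_c^M\rangle|\le CM\lambda^{-1/6}L^2
+M\sum_c\Bigl\langle1(\tilde N_c\ge1)
\min\Bigl(1,\frac C{t_0S_c}\Bigr)\Bigr\rangle .
\end{equation}

We bound the last sum for each configuration. The cells with
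$S_c>\lambda^{5/6}$ contribute at most $C\lambda^{-1/6}L^2$. Let $\mathcal B$ be
the set of centres of the cells with $\tilde N_c\ge1$ and
$S_c\le\lambda^{5/6}$. Let $\mathcal N(s)$ be the number of ordered pairs in
$\mathcal B$, equal points included, at distance at most $s$. For
$1\le s\le L$, cover $B_L$ by $CL^2/s^2$ squares of diameter $s$. The Schwarz
inequality gives $\mathcal N(s)\ge|\mathcal B|^2s^2/(CL^2)$. On the other hand,
every point of $\mathcal B$ has a particle within distance $r$, and each
particle serves a bounded number of points. Therefore
\[
\frac{|\mathcal B|^2\lambda}{CL^2}
\le\int_1^{\sqrt L/2}\frac{\mathcal N(s)}{s^3}\,ds
\le\sum_{\substack{a,a'\in\mathcal B\\|a-a'|\le\sqrt L/2}}
\frac1{\max(1,|a-a'|)^2}
\le C\sum_{x_c\in\mathcal B}(1+S_c)\le C|\mathcal B|\lambda^{5/6}.
\]
So $|\mathcal B|\le C\lambda^{-1/6}L^2$, and the right side of (\ref{avg}) is at
most $CM\lambda^{-1/6}L^2$. Taking $M=\lambda^{1/7}$ and using (\ref{trunc}), we
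obtain the second theorem.

\bigskip\noindent
THEOREM 2. {\it Consider one species of unit charge, with any of the three
statistics, any $g\ne0$, any positive temperature and any activity $z>0$. If the
gas is unitarily equivalent to the free Bose gas, assume $z<1$. Then for every
$v\ne0$ there is a constant $C$ such that, for all large $L$,
\[
\frac1{\pi L^2}\int|\rho^{B_L}(x+v|x)|\,dx\le\frac C{\ln\ln L}.
\]}

\bigskip\noindent
REFERENCES

\medskip
{\parindent=0pt\parskip=3pt

1 W.I.Skrypnik, Thermodynamic limit in Chern-Simons system of particles with MB
statistics, arXiv:cond-mat/9907042, 1999.

2 W.Skrypnik, On integrable quantum system of particles with Chern-Simons
interaction, Proc. Inst. Math. NAS Ukraine, 43, Part 1, p.358, 2002.

3 W.I.Skrypnik, Ukrainian Math. Journ., 49, 5, p.691, 1997.

4 J.Dietel, Green's function of the half-filled Landau level Chern-Simons theory
in the temporal gauge, arXiv:cond-mat/0204309, 2002, and references therein.

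5 D.Lundholm, R.Seiringer, Fermionic behavior of ideal anyons, Lett. Math.
Phys., 108, p.2523, 2018; arXiv:1712.06218.

6 A.Ataei, S.Fournais, J.P.Solovej, Existence and continuity of the
thermodynamic limit for anyons, arXiv:2612.39050, 2026.

7 J.Ginibre, J. Math. Phys., 6, p.238 and p.252, 1965.

8 J.Desbois, C.Heinemann, S.Ouvry, Anyonic partition functions and windings of
planar Brownian motion, arXiv:cond-mat/9407059, 1994.

9 S.A.Pirogov, Ya.G.Sinai, Theor. Math. Phys., 25, p.1185, 1975. For the
inductive form of the method see M.Zahradn\'ik, Commun. Math. Phys., 93, p.559,
1984, and C.Borgs, J.Z.Imbrie, Commun. Math. Phys., 123, p.305, 1989.

10 J.Fr\"ohlich, C.Pfister, Commun. Math. Phys., 81, p.277, 1981.

11 G.A.Goldin, R.Menikoff, D.H.Sharp, J. Math. Phys., 22, p.1664, 1981.

12 K.Broderix, D.Hundertmark, H.Leschke, Rev. Math. Phys., 12, p.181, 2000.

13 B.Simon, J. Funct. Anal., 28, p.377, 1978.

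14 R.Koteck\'y, D.Preiss, Commun. Math. Phys., 103, p.491, 1986.

}

\end{document}
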